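\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\reals{{\mathbb R}}
\def\rats{{\mathbb Q}}
\def\nats{{\mathbb N}}
\def\Aut{{\rm Aut}\,}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill{\large $\Box$}\medskip}

\title{\bf Moduli spaces for the parametrized Euler characteristic
of real and complex algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

For each nonnegative integer $b$ we construct a moduli space of pointed curves whose
virtual Euler characteristic is the value at $\gamma=1/(1+b)$ of the parametrized Euler
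characteristic $\xi^s_g(\gamma)$ of Goulden, Harer and Jackson~\cite{GHJ}. The space is
attached to a finite subgroup of $O(2)$ of order $1+b$. The trivial group gives complex
curves and the theorem of Harer and Zagier~\cite{HZ}. The group generated by one
reflection gives real curves without real points and the main theorem of~\cite{GHJ}. The
remaining groups supply spaces of the kind whose existence was conjectured there. A variant
of the construction reaches every positive rational $\gamma$, and no irrational value is
possible.

We also determine how far the construction can be varied or refined. Among coverings of
the moduli spaces of real curves whose degrees are given by a local formula, ours have
the least possible order, and their degrees are essentially the only ones of that order.
On the other hand, the conjecture fails in its natural cell-by-cell form: for integers
$b\ge2$, no complex of Strebel type has its cells counted by the Jack deformation of the
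map series once $g\ge1$ and $g+s\ge5$.

\subsection{The parametrized Euler characteristic}

Throughout the paper
$$\alpha=1+b=\gamma^{-1},\qquad B(t)=\frac{t}{e^t-1}=\sum_{j\ge0}B_j\frac{t^j}{j!},$$
and $[t^m]$ extracts a coefficient. Since $B(-t)=t+B(t)$, the polynomial
of~\cite[Corollary~4.3]{GHJ} can be written as
\begin{equation}\label{xi}
\xi^s_g(\gamma)=(-1)^{g+s}(g+s-2)!\,[t^{g+1}]\,B(-t)B(\alpha t).
\end{equation}
We take this as the definition for $g\ge-1$, $s\ge1$ and $g+s\ge2$, and assume these
inequalities from now on.

Goulden, Harer and Jackson obtained~(\ref{xi}) from a Selberg integral, and conjectured
that it is the Euler characteristic of a moduli space, depending on $b$, that specializes
to the complex and real cases at $b=0$ and $b=1$. Their evidence was the conjecture of
Goulden and Jackson~\cite{GJ} that $b$ marks an invariant of nonorientability of rooted
maps. The relevant case of the latter was proved by La~Croix~\cite{LC}, and extended by
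Chapuy and Do\l{}\c{e}ga~\cite{CD}.

The closest earlier result is due to Chidambaram, Garcia-Failde, Giacchetto and
Osuga~\cite[Theorem~D]{CGGO}. They weight each cell of the classical moduli spaces by an
averaged measure of nonorientability, which is a polynomial in $b$, and show that the
weighted alternating sum is $\frac12(-1)^{g+1}\xi^s_g(\gamma)$. In that interpretation the
space is fixed and the parameter lies in the weights. Here the space varies with $b$, and
its Euler characteristic is the usual orbifold one.

\subsection{The construction and its limits}

Every rational number is the Euler characteristic of some orbifold, so the conjecture
calls for a single moduli problem that works for all $g$ and $s$. Ours concerns Riemann
surfaces with a free cyclic or dihedral action, together with a level for each marked
point and boundary circle of the quotient. The marked points are distinguished by having
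the highest level. The uniqueness theorem explains why the levels occur.

Once the cases $\gamma=1$ and $\gamma=1/2$ are known, the numerical identity behind the
construction is the multiplication formula $B(-t)=r^{-1}\sum_{j=0}^{r-1}e^{-jt}B(-rt)$.
Its gamma function form is used in~\cite[Section~4]{GHJ} (see also Chair~\cite{Ch}), and a
corresponding decomposition is known for the $c=1$ string~\cite{GV}. Our proof does not
assume the two classical cases. It extends Kontsevich's derivation of the Harer--Zagier
formula~\cite[Appendix~D]{Ko}, in which a sum over the number of marked points is
evaluated by Stirling's series.

In the course of the proof we find that, after this summation, the cells of our spaces
are counted by the Jack deformation of the map series, for every vertex distribution.
The strongest form of the conjecture would assert this for each number of marked points
separately. We disprove it by means of linear relations among the numbers of maps, which
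the deformed numbers violate by multiples of $b(b-1)(2b+1)$. The three roots correspond to
complex, real and quaternionic matrices. This argument applies to cell complexes with
the local structure of Strebel's, and makes no assertion about more general ones.

\subsection{Organization of the paper}

Section~\ref{Smod} defines the moduli spaces, states the main theorem and reduces it to a
sum over maps. This sum is evaluated in Section~\ref{Scount}, where rational $\gamma$ is
also treated. The uniqueness theorem is proved in Section~\ref{Suniq}, and the
obstructions to a refinement in Section~\ref{Sobs}. The Appendix lists the contributions
to the Euler characteristic in some small cases.

\section{The moduli spaces of $A$-curves}\label{Smod}

\subsection{Klein surfaces and their orbifold Euler characteristics}

For an orbifold that is divided into finitely many quotients $\sigma/G_\sigma$ of open
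cells by finite groups, let
$$\chi_c=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|G_\sigma|}.$$
Actions are not required to be effective. A finite covering multiplies $\chi_c$ by its
degree, where each point of a fibre is counted with the reciprocal of the number of its
automorphisms over the base. For the quotients $\reals^d/\Gamma$ that occur below,
Poincar\'e duality gives $\chi_c=(-1)^d\chi(\Gamma)$. The alternating sums of~\cite{GHJ} run
over open cells, so it is $\chi_c$ that they compute. For even $g$ it differs in sign from
the Euler characteristic of the mapping class group.

Let $S$ be a compact connected surface, orientable or not, with $n$ boundary circles. Let
$\widehat S$ be the closed surface obtained by collapsing each circle to a point, and
define $k$ and $g$ by
$$\chi(\widehat S)=2-k,\qquad \chi(S)=1-g,\qquad\mbox{so that}\quad k+n=g+1.$$
Let $\cK^s(S)$ be the moduli space of conformal structures on $S$ with $s$ distinct ordered
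interior points $p_1,\ldots,p_s$ and a local orientation at $p_1$. The boundary circles are
unordered. The complex double of such a surface is a real curve of genus $g$ with $n$
ovals. (If $S$ is closed and orientable, the double consists of a complex curve of genus
$(g+1)/2$ and its conjugate.)

We use the following standard facts; see~\cite[Section~2]{GHJ} and~\cite{Kor}. The space
$\cK^s(S)$ is the quotient of a Teichm\"uller space $\reals^{3g-3+2s}$ by a mapping class
group $\Gamma^s(S)$. Collapsing the boundary identifies $\Gamma^{s+n}(\widehat S)$ with a
subgroup of index $n!$ in $\Gamma^s(S)$. Forgetting a point gives a surjection
$\Gamma^{s+1}(S)\to\Gamma^s(S)$ with kernel $\pi_1(S-\{p_1,\ldots,p_s\})$. Consequently
\begin{eqnarray}
\chi_c(\cK^s(S))&=&\frac{(-1)^n}{n!}\,\chi_c(\cK^{s+n}(\widehat S)),\label{collapse}\\
\chi_c(\cK^{s+1}(S))&=&(1-g-s)\,\chi_c(\cK^s(S)).\label{forget}
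\end{eqnarray}

\subsection{Curves with cyclic or dihedral symmetry}

Let $A$ be a finite subgroup of $O(2)$, let $A^+$ be its subgroup of rotations, and let
$r=|A^+|$. Thus $A$ is the cyclic group $C_r$ of order $r$, or the dihedral group $D_r$ of
order $2r$.

\begin{definition}\label{Acurve}
An $s$-pointed $A$-curve of genus $g$ consists of the following data.
\begin{enumerate}
\item A compact Riemann surface $Y$, possibly disconnected and possibly with boundary, on
which $A$ acts, the rotations holomorphically and the reflections antiholomorphically. The
action is free on points and on boundary circles, and $S=Y/A$ is connected with Euler
characteristic $1-g$.
\item Distinct interior points $p_1,\ldots,p_s$ of $S$, and a lift of $p_1$ to $Y/A^+$.
\item A level in $\{0,\ldots,r-1\}$ for each $p_i$ and each boundary circle of $S$, such that
the highest level that occurs is attained precisely at $p_1,\ldots,p_s$.
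\end{enumerate}
Isomorphisms are equivariant biholomorphisms preserving these data. The moduli space is
denoted by $\cM^s_g(A)$.
\end{definition}

If the boundary circles are collapsed and the levels are increased by $1$, the third item
becomes an effective divisor with multiplicities at most $r$. The marked points are then
its points of greatest multiplicity.

When $r=1$ there can be no boundary. Hence $\cM^s_g(C_1)$ is the moduli space of $s$-pointed
complex curves of genus $(g+1)/2$, and is empty for even $g$. The space $\cM^s_g(D_1)$
parametrizes real curves without real points. Its disconnected curves form a copy of
$\cM^s_g(C_1)$. Its connected curves form the quotient of the space $\cM^s_g(\tau_0)$
of~\cite{GHJ} by the group of order $2^{s-1}$ that interchanges the conjugate points over
each of $p_2,\ldots,p_s$.

In general the lift of $p_1$ orients $S$ at $p_1$, so the $A$-curves with quotient $S$ map
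to $\cK^s(S)$.

\begin{lemma}\label{degree}
This map is a finite covering. Its degree $d_A(S)$ is zero if $A$ is cyclic and $S$ is
nonorientable. Otherwise, with $0^0=1$,
$$d_A(S)=r^{k-1}\sum_{j=0}^{r-1}j^n.$$
\end{lemma}
\proof The action is free on boundary circles precisely when the monodromy of $Y\to S$
factors through a homomorphism $\phi:\pi_1(\widehat S,p_1)\to A$. The required complex
structure exists precisely when $\det\phi$ is the orientation character, and it is then
fixed by the orientation at $p_1$ and the lift of $p_1$. Because of this lift, $\phi$ is
defined up to conjugation by $A^+$, and its stabilizer in $A^+$ is the automorphism group
over $S$.

If $\widehat S$ is orientable, its $k$ standard generators may be sent to arbitrary
rotations, since rotations commute. If it is nonorientable, its group is
$\langle x_1,\ldots,x_k\mid x_1^2\cdots x_k^2\rangle$, and the $x_i$ must be sent to
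reflections, which may be chosen arbitrarily. In either case there are $r^k$
homomorphisms, if there are any, and we divide by $|A^+|=r$. Finally, if the marked points
have level $j$ then the circles have $j^n$ choices of levels. All these data are
topological, so they are locally constant over $\cK^s(S)$. \qed

\subsection{The Euler characteristic for the cyclic and dihedral cases}

\begin{theorem}\label{main}
Let $A$ be a finite subgroup of $O(2)$. Then $\cM^s_g(A)$ is an orbifold with finitely many
components, each with universal cover $\reals^{3g-3+2s}$, and
$$\chi_c(\cM^s_g(A))=\xi^s_g\left(\frac1{|A|}\right).$$
\end{theorem}

The first assertion follows from Lemma~\ref{degree}. Note that the Euler characteristic
depends only on the order of $A$, although the spaces for $C_{2r}$ and $D_r$ are quite
different. Since
\begin{equation}\label{nonor}
B(-t)\bigl(B(2t)-B(t)\bigr)=-\frac{t^2}{2\sinh t}
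=-\sum_{g\ge0}(1-2^{g-1})B_g\frac{t^{g+1}}{g!},
\end{equation}
the difference of the cases $D_1$ and $C_1$, multiplied by $2^{s-1}$, is
$$\chi_c(\cM^s_g(\tau_0))=(-2)^{s-1}(1-2^{g-1})\frac{(g+s-2)!}{g!}B_g,$$
which is the formula of~\cite[Theorem~2.1]{GHJ}.

\subsection{Moduli spaces and maps with levels}

A {\em map} is a connected graph embedded in a closed surface so that its faces are discs.
Its automorphisms may reverse orientation unless the map is said to be oriented. If its
vertex valences form the partition $\lambda$, then it has $E=|\lambda|/2$ edges and
$V=l(\lambda)$ vertices, and we call $L=E-V+1$ the {\em rank} of the map and of $\lambda$.
For $L\ge2$, let $\cP_L$ be the finite set of partitions of rank $L$ with all parts at
least $3$. In a {\em weighted} count, each object contributes the reciprocal of the order
of its automorphism group.

By Strebel's theorem (see~\cite{Ha} and~\cite[Section~2.4]{GHJ}), the space
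$\cK^m(\widehat S)\times\reals_{>0}^m$ is divided into orbifold cells. They are indexed by
the maps in $\widehat S$ with valences at least $3$ and with $m$ ordered faces, the first of
which is oriented. The coordinates on a cell are the lengths of the edges.

An {\em $A$-map} is a map with valences at least $3$, with a level in $\{0,\ldots,r-1\}$ for
each face, an ordering of the faces of highest level, and an orientation of the first of
these. It also carries a covering of its surface, given by a homomorphism $\phi$ up to
$A^+$ as in the proof of Lemma~\ref{degree}. Let $N_s(\lambda;A)$ be the weighted number of
$A$-maps with valences $\lambda$ and $s$ faces of highest level.

\begin{lemma}\label{cells}
$$\chi_c(\cM^s_g(A))=(-1)^s\sum_{\lambda\in\cP_{g+s}}(-1)^{|\lambda|/2}N_s(\lambda;A).$$
\end{lemma}
\proof Fix $S$, and divide $\cK^{s+n}(\widehat S)\times\reals_{>0}^{s+n}$ by the permutations
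of the last $n$ points. By~(\ref{collapse}) the quotient has
$\chi_c=(-1)^s\chi_c(\cK^s(S))$. Its cells are maps of rank $k+n+s-1=g+s$. Adding the
covering and the levels multiplies the weighted number of cells by $d_A(S)$. Now sum over
$S$ and use Lemma~\ref{degree}. \qed

\section{Determination of the Euler characteristic}\label{Scount}

\subsection{The parametrized map numbers}

For a positive integer $x$, give $\reals^x$ the probability density proportional to
$$\prod_{i<j}|y_i-y_j|^{2\gamma}\,e^{-\gamma p_2/2},\qquad\mbox{where}\quad p_m=\sum_iy_i^m.$$
Let $\kappa(m_1,\ldots,m_V)$ be $\gamma^{V-1}$ times the joint cumulant of
$p_{m_1},\ldots,p_{m_V}$. It is a polynomial in $x$ and $b$, by the
recurrence~(\ref{loop}) below. If $\lambda$ has $i_m$ parts equal to $m$, put
$z_\lambda=\prod_m m^{i_m}i_m!$ and
$$J_s(\lambda;b)=[x^s]\,\kappa(\lambda)/z_\lambda.$$
Then $|\lambda|J_s(\lambda;b)$ is the coefficient $m_\gamma({\bf i},s,|\lambda|/2)$ of the
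series $M_\gamma$ of~\cite[Sections~3.2 and~5]{GHJ}, which is expanded there in Jack
functions. The specializations of that series, which follow from Wick's formula, are as
follows.
\begin{itemize}
\item $J_s(\lambda;0)$ is twice the weighted number of orientable maps with valences
$\lambda$ and $s$ faces.
\item $J_s(\lambda;1)$ is twice the weighted number of all maps with valences $\lambda$ and
$s$ faces.
\end{itemize}
Let $\rho(\lambda)=\sum_sJ_s(\lambda;0)$, the weighted number of oriented maps with valences
$\lambda$. For $x=1$ the density is that of one Gaussian variable of variance $\alpha$.
Rescaling this variable gives, for $\lambda$ of rank $L$,
\begin{equation}\label{xone}
\sum_{s\ge1}J_s(\lambda;b)=\alpha^{E-V+1}\rho(\lambda)=\alpha^L\rho(\lambda).
\end{equation}

\subsection{Summation over the number of marked points}

\begin{proposition}\label{total}
If $|A|=\alpha=1+b$ and $\lambda\in\cP_L$, then
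$$\sum_{s\ge1}\frac{N_s(\lambda;A)}{s!}=\alpha^L\rho(\lambda)=\sum_{s\ge1}J_s(\lambda;b).$$
\end{proposition}
\proof Fix a map $G$ with valences $\lambda$ and $m$ faces, orientable if $A$ is cyclic. Its
surface has $k=L+1-m$. As $s$ varies, all $r^m$ assignments of levels occur. The orderings of
the highest faces cancel $s!$, there are two orientations of the first face, and the
coverings contribute $r^{k-1}$. Thus $G$ contributes $2r^L/|\Aut G|$.

The weighted number of orientable maps is $\rho(\lambda)/2$, which gives $r^L\rho(\lambda)$
for $C_r$. A map with an orientation at every vertex is the same as a graph with a cyclic
order at every vertex and a sign on every edge. The weighted number of all maps is therefore
$2^{E-V}\rho(\lambda)=2^{L-1}\rho(\lambda)$, which gives $(2r)^L\rho(\lambda)$ for $D_r$. The
second equality is~(\ref{xone}). \qed

The next evaluation is the one used by Kontsevich~\cite{Ko}.

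\begin{lemma}\label{stirling}
For $L\ge2$,
$$\sum_{\lambda\in\cP_L}(-1)^{l(\lambda)}\rho(\lambda)=\frac{B_L}{L(L-1)}.$$
\end{lemma}
\proof The substitution $u=\mu-y\sqrt\mu$ in $\Gamma(\mu+1)=\int_0^\infty u^\mu e^{-u}du$ gives
$$\frac{e^\mu\,\Gamma(\mu+1)}{\mu^\mu\sqrt{2\pi\mu}}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\sqrt\mu}
\exp\left(\mu\log\left(1-\frac y{\sqrt\mu}\right)+y\sqrt\mu\right)dy.$$
The exponent has the expansion $-y^2/2-\sum_{m\ge3}\mu^{1-m/2}y^m/m$. By Laplace's method
and Wick's formula, the logarithm of the right side has the asymptotic series
$\sum_L\mu^{1-L}\sum_{\lambda\in\cP_L}(-1)^{l(\lambda)}\rho(\lambda)$ as $\mu\to\infty$. The
logarithm of the left side has Stirling's series $\sum_{L\ge2}B_L\mu^{1-L}/(L(L-1))$. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $\alpha=|A|$. The degree $d_A(S)$ does not depend on $s$, so by~(\ref{forget}) there are
numbers $e_0,e_1,\ldots$ such that
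$$\chi_c(\cM^s_g(A))=(-1)^{g+s}(g+s-2)!\,e_{g+1}.$$
Fix $L\ge2$, multiply the formula of Lemma~\ref{cells} by $(-1)^s/s!$, and sum over
$g+s=L$. Since $(-1)^E=(-1)^{V+L-1}$, Proposition~\ref{total} and Lemma~\ref{stirling} give
\begin{equation}\label{rec}
\sum_{s=1}^{L+1}\frac{(-1)^{s-1}}{s!}\,e_{L+1-s}=\frac{\alpha^LB_L}{L!}.
\end{equation}

We check~(\ref{rec}) directly for $L=0$ and $L=1$. If $g=-1$ then $S$ is a sphere,
$d_A(S)=1$ and $\cK^3(S)$ is a point. Hence $e_0=1$.

If $g=0$ then $S$ is a disc or a projective plane, and we take $s=2$. For the disc,
$\cK^2(S)$ is an open interval, parametrized by the hyperbolic distance between the points,
and $d_A(S)=(r-1)/2$. For the projective plane, it is parametrized by the spherical distance
in $(0,\pi/2]$. The only nontrivial automorphism is the half turn about $p_1$, at distance
$\pi/2$, so $\chi_c=-1/2$. The degree is $0$ for $C_r$ and $r$ for $D_r$. In both cases
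$e_1=-(\alpha-1)/2$, so $e_1-e_0/2=\alpha B_1$, as required.

Thus~(\ref{rec}) holds for all $L\ge0$, and says that
$(1-e^{-t})\sum_je_jt^j=tB(\alpha t)$. Hence $\sum_je_jt^j=B(-t)B(\alpha t)$, and the theorem
follows from~(\ref{xi}). \qed

\subsection{Rational values of the parameter}

The remaining rational values are reached if components of different dimensions are
allowed. Fix an integer $q\ge1$. For $0\le m\le g+1$ and $0\le j<q$, consider the $A$-curves
of genus $g-m$ with $s+m$ marked points, of which the last $m$ are unordered. Give each of
these $m$ points a lift to $Y$ and one of $j$ labels. Choose also a $q$th tensor root of the
complex tangent line at each of them and at $p_1$. Let $\cM^s_g(A,q)$ be the union over $m$
and $j$ of the resulting moduli spaces, so that $\cM^s_g(A,1)=\cM^s_g(A)$.

\begin{corollary}
We have $\chi_c(\cM^s_g(A,q))=\xi^s_g(q/|A|)$. Consequently, for $\gamma>0$, the numbers
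$\xi^s_g(\gamma)$ are all Euler characteristics of orbifolds if and only if $\gamma$ is
rational.
\end{corollary}
\proof Let $a=|A|$. A $q$th root of a line is unique up to isomorphism and has $q$
automorphisms. The part indexed by $(m,j)$ therefore has Euler characteristic
$q^{-1}(ja/q)^m\xi^{s+m}_{g-m}(1/a)/m!$. Summing these multiplies the series
in~(\ref{xi}) by $q^{-1}\sum_{j<q}e^{jat/q}$, and this changes $B(at)$ into $B(at/q)$.

Conversely, orbifold Euler characteristics are rational, and
$\xi^1_1=(\alpha^2-3\alpha+1)/12$ and $\xi^1_2=(\alpha-\alpha^2)/24$ are both rational only
if $\alpha$ is. \qed

\section{Uniqueness of the construction}\label{Suniq}

Suppose that each $\cK^s(S)$ is given a covering of degree $d(S)\ge0$. When the covering
records a structure that can be cut and glued along curves, one expects $d$ to have the
form of the partition function of a semisimple topological field theory. The formula that
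counts coverings of a surface by characters is the model (see Mulase and Yu~\cite{MY}). We
take this form as a definition.

\begin{definition}
The function $d\ge0$ is local if there are finitely many real numbers $c_i>0$, $a_i>0$,
$u_i\ge0$ and $\nu_i\in\{0,1,-1\}$ such that
$$d(S)=\left\{\begin{array}{ll}
\sum_ic_i\,a_i^k\,u_i^n,&\mbox{if $S$ is orientable,}\\[3pt]
\sum_ic_i\,(\nu_ia_i)^k\,u_i^n,&\mbox{if $S$ is nonorientable.}
\end{array}\right.$$
The order of the $i$th term is $o_i=(1+\nu_i^2)a_i$.
\end{definition}

For example, $d_A=\sum_{j<r}d_{A,j}$, where $d_{A,j}$ counts the $A$-curves whose marked
points have level $j$. This is a single term, of order $|A|$, with $c=1/r$, $a=r$ and
$u=j$. It has $\nu=0$ for $C_r$ and $\nu=1$ for $D_r$.

\begin{theorem}\label{unique}
Let $\alpha>0$ be real. Suppose that $d$ is local and that, for all $g\ge1$,
$$\sum_{\chi(S)=1-g}d(S)\,\chi_c(\cK^1(S))=\xi^1_g(1/\alpha).$$
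Then $\alpha$ is an integer if and only if all the $a_i$ and $u_i$ are integers, and in that
case some term has order at least $\alpha$. If moreover no term has order greater than
$\alpha$, then $d=d_{C_\alpha}$ for odd $\alpha$, while for $\alpha=2r$ there are
$\theta_j\in[0,1]$ such that
$$d=\sum_{j=0}^{r-1}\Bigl(\theta_j\,d_{D_r,j}
+(1-\theta_j)\bigl(d_{C_{2r},j}+d_{C_{2r},j+r}\bigr)\Bigr).$$
\end{theorem}
\proof Put $f_i=a_i-u_i$ if $\nu_i\ge0$, and $f_i=2a_i-u_i$ if $\nu_i=-1$. The contribution
of the $i$th term to the sum in the statement is
$$(-1)^{g+1}(g-1)!\,[t^{g+1}]\;c_i\,e^{(f_i-a_i)t}B(-a_it)B(o_it).$$
For $\nu_i=0$ and $\nu_i=1$ this follows from~(\ref{collapse}) and Theorem~\ref{main} for
$C_1$ and $D_1$. For $\nu_i=-1$ it follows because the series~(\ref{nonor}) is odd and
$2B(t)-B(2t)=e^tB(2t)$.

The sum of these series therefore differs from $B(-t)B(\alpha t)$ by a polynomial. All the
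functions are analytic on $\reals$ and tend to $0$ as $t\to+\infty$, so the polynomial is
zero. Replace $t$ by $-t$, and put $y=e^{-t}$ and $\pi_i=c_ia_i$. Then, for $0<y<1$,
\begin{equation}\label{dirichlet}
\sum_i\frac{\pi_i\,o_i\,y^{f_i}}{(1-y^{a_i})(1-y^{o_i})}=\frac{\alpha y}{(1-y)(1-y^\alpha)}.
\end{equation}
Both sides expand in real powers of $y$ with positive coefficients. Comparing exponents
gives $\bigcup_i(f_i+a_i\nats)=1+\nats+\alpha\nats$, where $\nats=\{0,1,\ldots\}$. This proves
the assertion on integrality, and shows that $f_i\ge1$.

Now let $\alpha$ be an integer, and let $I(m)=\{i:f_i\equiv m\bmod a_i\}$. The coefficients
of $y^m$ in~(\ref{dirichlet}) give
\begin{equation}\label{coef}
\sum_{i\in I(m),\;f_i\le m}\pi_io_i\left(1+\left\lfloor\frac{m-f_i}{o_i}\right\rfloor\right)
=\alpha\left(1+\left\lfloor\frac{m-1}\alpha\right\rfloor\right).
\end{equation}
Divide by $m$, and let $m\to\infty$ in a residue class modulo $\prod_ia_i$. This shows that
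\begin{equation}\label{prob}
\sum_{i\in I(m)}\pi_i=1\qquad\mbox{for every $m$.}
\end{equation}
The case $m=1$ of~(\ref{coef}) now gives $\max_io_i\ge\alpha$.

Suppose that all $o_i\le\alpha$. We show by induction on $m=1,\ldots,\alpha$ that each
$i\in I(m)$ has $f_i\le m$ and $o_i=\alpha$. If $f_i<m$, then $o_i=\alpha$ by the induction
hypothesis at $f_i$, so $i$ contributes $\pi_i\alpha$ to~(\ref{coef}). If $f_i=m$ it
contributes $\pi_io_i\le\pi_i\alpha$, and if $f_i>m$ it contributes nothing. The total is
$\alpha$, so by~(\ref{prob}) every $i\in I(m)$ contributes $\pi_i\alpha$. This completes the
induction.

Each $i$ belongs to $I(m)$ for some $1\le m\le a_i\le\alpha$. Hence $o_i=\alpha$ and
$1\le f_i\le a_i$ for all $i$. The terms with $\nu_i\ne0$ have $a_i=\alpha/2$, with
$u_i<\alpha/2$ if $\nu_i=1$ and $u_i\ge\alpha/2$ if $\nu_i=-1$. A term of the last kind
would make $d(S)$ negative for $k=1$ and large $n$, so there is none. Thus the $i$th term
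is $\pi_id_{A,u_i}$, where $A=C_\alpha$ or, for even $\alpha$, $A=D_{\alpha/2}$.
Equation~(\ref{prob}) gives the stated coefficients. \qed

\section{Obstructions to a refinement}\label{Sobs}

For $A=C_1$ and $A=D_1$, Proposition~\ref{total} holds term by term, since then
$N_s(\lambda;A)=s!J_s(\lambda;b)$. The evidence in~\cite[Section~5]{GHJ} suggests looking
for spaces with these cell numbers for other $b$. We show that they do not exist, even
among complexes that are not assumed to come from surfaces.

\subsection{Strebel complexes}

A {\em dihedral order} is a cyclic order up to reversal. We write $\overline W$ for the
reverse of a list $W$.

\begin{definition}
A Strebel complex of rank $L$ is a finite groupoid of cells. A cell is a connected graph of
rank $L$, with valences at least $3$, carrying some additional structure. The following
are required, compatibly with isomorphisms.
\begin{enumerate}
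\item The structure determines a dihedral order of the half-edges at each vertex.
\item For each forest $F$ in a cell $X$ there is a cell $X/F$ on the contracted graph, and
$(X/F)/F'=X/(F\cup F')$. Contracting an edge $e$ whose ends have orders $(e,U)$ and $(e,W)$
produces the order $(U,W)$ or $(U,\overline W)$, and does not change the other orders.
\item Each division of the half-edges at a vertex of $X$ into two arcs of length at least
$2$ arises from an expansion $X'$, with $X'/e\cong X$, that is unique up to a unique
isomorphism over $X$.
\end{enumerate}
Its counting function sends $\lambda\in\cP_L$ to the weighted number of cells with
valences $\lambda$.
\end{definition}

The conditions express the way in which zeros of a quadratic differential merge and
split. They are satisfied by $A$-maps, and by the maps with a given number of faces in a
given closed surface. We call the latter complexes {\em classical}.

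\begin{theorem}\label{nogo}
Let $b>-1$ be real and let $L=g+s\ge5$. Regard $J_s(\,\cdot\,;b)$ as a function on $\cP_L$.
\begin{enumerate}
\item For $g\ge2$, it is a real linear combination of counting functions of Strebel
complexes if and only if $b\in\{0,1,-\frac12\}$.
\item For $g=1$ and $b^2>b+1$, it is not a nonnegative linear combination of them.
\item For $b,x>0$ and $b\ne1$, the function $\sum_jJ_j(\,\cdot\,;b)x^j$ is a real linear
combination of them if and only if $x=1$.
\end{enumerate}
In particular, if $b\ge2$ and $g\ge1$, then no Strebel complex has counting function
$s!J_s(\,\cdot\,;b)$.
\end{theorem}

The third part shows that Proposition~\ref{total} has no analogue for any other positive
weight on the marked points. We begin the proof with a reduction to the classical complexes.

\begin{lemma}\label{rigid}
For $L\ge3$, the counting function of a Strebel complex is a nonnegative linear
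combination of the classical ones.
\end{lemma}
\proof We make each cell into a map by putting signs on its edges. Choose a cyclic order
in each dihedral order. Call a link (an edge that is not a loop) positive if its
contraction produces $(U,W)$, and negative if it produces $(U,\overline W)$. These
dihedral orders differ because $|U|,|W|\ge2$. Reversing the order at a vertex changes the
signs of the links there. Whenever an edge is contracted or created we arrange that it is
positive, so that the cyclic orders pass between the two cells. We shall extend the signs
to loops in such a way that
\begin{equation}\label{sign}
\mbox{the sign of $e$ in $X/f$ equals its sign in $X$.}
\end{equation}

Suppose first that $e$ is a link of $X/f$. If $e$ and $f$ have no common vertex,
then~(\ref{sign}) follows from the second condition. Otherwise take both to be positive. In
$(X/f)/e=(X/e)/f$, the order at the new vertex is obtained from that at the common vertex
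by substituting blocks for $e$ and $f$. The common vertex has a third half-edge, and this,
with the two blocks, fixes the direction of the order. The first description shows that the
block of $f$ is not reversed, and the second shows that the block of $e$ is not reversed.
This gives~(\ref{sign}).

Next let $e$ be a loop at a vertex of valence at least $4$. Choose a division that separates
its ends, and give $e$ the sign that it has in the expansion. Such a division is a choice of
two corners, one from each of the two sets into which the ends of $e$ divide the corners,
excluding the two pairs that flank an end. Two divisions with a corner in common are nested,
so they have a common expansion, and give the same sign by the previous paragraph. If one of
the sets has at least three corners, then one of its interior corners may be paired with
every corner of the other set. All the divisions are then connected by such steps, and give
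the same sign.

If both sets have two corners, then the vertex is incident with a link $f$, because
$L\ge3$. Contracting $f$ in the two expansions preserves the sign of $e$. It produces two
expansions of $X/f$ at a vertex of valence at least $5$, so again the signs agree.

The sign of such a loop is thus well defined. When $e$ becomes a loop in $X/f$,
(\ref{sign}) holds by definition. When $e$ is already a loop at a vertex of valence at
least $4$, it follows by contracting $f$ in an expansion that separates the ends of $e$.
Finally, for a loop at a trivalent vertex, define the sign by contracting the third edge.
That edge is a bridge, and its contraction commutes with any other, so~(\ref{sign}) holds
here too.

Each cell now has an underlying map, compatibly with contraction. Let $d(G)$ be the weighted
number of cells equipped with an isomorphism of their map to $G$. The third condition gives
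$d(G)=d(G/e)$. Any two maps of a classical complex are joined by contractions and
expansions, since its moduli space is connected. Hence $d$ is constant on each classical
complex. The result follows because the counting function is $\sum_Gd(G)/|\Aut G|$. \qed

\subsection{Linear relations among the map numbers}

We have $\kappa(0)=x$, and $\kappa(0,K)=0$ for a nonempty list $K$. For $m\ge-1$,
\begin{eqnarray}
\kappa(m+2,K)&=&\sum_{i+j=m}\Bigl(\alpha\,\kappa(i,j,K)
+\sum_{K_1\sqcup K_2=K}\kappa(i,K_1)\,\kappa(j,K_2)\Bigr)\nonumber\\
&&{}+(m+1)\,b\,\kappa(m,K)+\sum_{l\in K}l\,\kappa(m+l,K-l),\label{loop}
\end{eqnarray}
where $i,j\ge0$ and the entries of $K$ are treated as distinct. This is the standard loop
equation (compare~\cite{LC}). To obtain it, multiply the density by the formal series
$\exp\sum_lt_lp_l$, apply $\sum_h\partial_{y_h}y_h^{m+1}$, integrate, and use
$$2\sum_{h<h'}\frac{y_h^{m+1}-y_{h'}^{m+1}}{y_h-y_{h'}}=\sum_{i+j=m}p_ip_j-(m+1)p_m.$$

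Let $R=\rats[x,b,\alpha]$, where the variables are independent and have degrees $1,1,2$,
and let $R_d$ be its part of degree $d$. The substitution $\alpha=1+b$ is injective on each
$R_d$. By induction from~(\ref{loop}), if $\lambda$ has rank $L$ then $\kappa(\lambda)$ comes
from a unique element of $xR_L$, with which we identify it. Let $\cV_L$ be the span of these
elements. The cases $m=-1$ and $m=0$ of~(\ref{loop}) remove parts equal to $1$ and $2$, so
for $L\ge2$ the space $\cV_L$ is already spanned by the $\kappa(\lambda)$ with
$\lambda\in\cP_L$. Put
$$v=x+b,\qquad w=x^2+bx-\alpha,\qquad \cU_L=\rats\,xv^L+xw\,R_{L-2}.$$
Then $R=\rats[x,v,w]$, and $w=(x-1)(x+\alpha)$ when $\alpha=1+b$.

\begin{lemma}\label{span}
For all $L\ge1$ we have $v\cV_{L-1}\subseteq\cV_L\subseteq\cU_L$. Moreover $\cV_L=\cU_L$
for $L\le6$.
\end{lemma}
\proof By~(\ref{xone}), the homogeneous polynomial
$\kappa(\lambda)/x-z_\lambda\rho(\lambda)v^L$ vanishes when $x=1$ and $w=0$. It is therefore
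divisible by $w$, so $\cV_L\subseteq\cU_L$.

The case $m=1$ of~(\ref{loop}) is
$$2v\,\kappa(1,K)=\kappa(3,K)-\sum_{l\in K}l\,\kappa(l+1,K-l).$$
To deduce $v\cV_{L-1}\subseteq\cV_L$, it suffices to show that the $\kappa(1,K)$ of rank
$L-1$ span $\cV_{L-1}$. Extend $z_1^{m_1}\cdots z_V^{m_V}\mapsto\kappa(m_1,\ldots,m_V)$
linearly. By the case $m=-1$, $\kappa(1,K)$ is the image of $\sum_i\partial_{z_i}z^K$. The
operator $\sum_i\partial_{z_i}$ maps the forms of each degree onto those of the degree
below, which gives the claim.

We prove equality by induction from $\cV_0=\cU_0=\rats x$. The elements of $\cU_L$ that
vanish at $v=0$ form $v\,\cU_{L-1}$. It is thus enough to show that $\cV_L$ and $\cU_L$ have
the same image under the substitution $x=-b$. The image of $\cU_L$ consists of the
multiples of $\alpha b$ of degree $L+1$ in $\rats[b,\alpha]$.

Make this substitution, and write $\kappa_m=\kappa(m)$. Then $\kappa_0=-b$, $\kappa_2=0$,
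and $\kappa_m=0$ for odd $m$. From~(\ref{loop}),
\begin{eqnarray*}
\kappa(i,m)&=&m\,\kappa_{m+i-2}\qquad(i=1,2,3),\\
\kappa(4,m)&=&m\bigl(\kappa_{m+2}+b\kappa_m+(m-1)\alpha\kappa_{m-2}\bigr),\\
\kappa(5,m)&=&m\bigl(\kappa_{m+3}+2b\kappa_{m+1}+2(m+1)\alpha\kappa_{m-1}\bigr),\\
\kappa(6,m)&=&m\bigl(\kappa_{m+4}+3(m+2)\alpha\kappa_m\bigr)+3b\,\kappa(4,m),
\end{eqnarray*}
where we have used $\kappa(1,1,m)=m(m-1)\kappa_{m-2}$, $\kappa(1,2,m)=m(m+1)\kappa_{m-1}$ and
$\kappa(1,3,m)=\kappa(2,2,m)=m(m+2)\kappa_m$. With $K$ empty, (\ref{loop}) then gives
\begin{eqnarray*}
\kappa_4&=&\alpha\kappa_0=-\alpha b,\qquad\qquad\kappa_6=3b\kappa_4=-3\alpha b^2,\\
\kappa_8&=&5b\kappa_6+21\alpha\kappa_4=-15\alpha b^3-21\alpha^2b,\\
\kappa_{10}&=&7b\kappa_8+\kappa_4^2+40\alpha\kappa_6+4\alpha b\kappa_4
=-105\alpha b^4-270\alpha^2b^2.
\end{eqnarray*}

The cases $L=2$ and $L=3$ are settled by $\kappa_4$ and $\kappa_6$. For $L\ge4$ the image of
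$\cV_L$ contains $\kappa_{2L}$, $\kappa(4,2L-2)$ and $\kappa(5,2L-3)$, and hence both
$b\kappa_{2L-2}$ and $\alpha\kappa_{2L-4}$. These two elements span the required
two-dimensional space when $L=4$ or $L=5$. For $L=6$ the space has dimension three, and
$\kappa(6,8)$ supplies the further element
$$b^2\kappa_8+7\alpha b\kappa_6=-15\alpha b^5-42\alpha^2b^3.$$
This is independent of $b\kappa_{10}$, since $7\cdot42\ne270$. Neither of them involves the
monomial $\alpha^3b$, which occurs in $\alpha\kappa_8$. \qed

\subsection{Proof of Theorem~\ref{nogo}}

Write $F\in\cV_L$ as $\sum_{\lambda\in\cP_L}a_\lambda\kappa(\lambda)/z_\lambda$, and for a
function $h$ on $\cP_L$ put $\Phi_F(h)=\sum_\lambda a_\lambda h(\lambda)$. Then
$$\Phi_F\bigl(J_j(\,\cdot\,;b)\bigr)=[x^j]\,F(x,b,1+b).$$
The classical counting functions are $\frac12J_j(\,\cdot\,;0)$ and
$\frac12\bigl(J_j(\,\cdot\,;1)-J_j(\,\cdot\,;0)\bigr)$. By Lemma~\ref{rigid}, if $F$ vanishes
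at $b=0$ and at $b=1$, then $\Phi_F$ annihilates the counting function of every Strebel
complex. Now
$$\Delta=b\,(2b^2-\alpha)\,xw$$
belongs to $\cU_5=\cV_5$, and for $\alpha=1+b$ it becomes
$$b(b-1)(2b+1)\,x(x-1)(x+\alpha).$$

For the first part, let $b\notin\{0,1,-\frac12\}$, and note that $g\ge2$ means
$1\le s\le L-2$. If $L=5$, take $F=\Delta$, in which the coefficients of $x$, $x^2$ and $x^3$
are all nonzero. If $L\ge6$, Lemma~\ref{span} allows us to take $F=v^{L-6}b\Delta$ or
$F=v^{L-6}x\Delta$. These specialize to nonzero multiples of $xP$ and $x^2P$, where
$$P=(x+b)^{L-6}(x-1)(x+\alpha).$$
The polynomial $P$ has degree $L-4$, and its roots are real and nonzero. By Rolle's theorem,
a multiple root of one of its derivatives is a root of $P$, so $P$ has no two consecutive
zero coefficients. Hence one of $[x^s]xP$ and $[x^s]x^2P$ is nonzero, and
$J_s(\,\cdot\,;b)$ is not a linear combination of counting functions. The converse is clear
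for $b=0$ and $b=1$, and homogeneity gives
$J_s(\lambda;-\frac12)=(-\frac12)^{g+1}J_s(\lambda;1)$.

For the second part, take the element
\begin{eqnarray*}
F&=&xv^{L-4}\bigl(v^4-w(x^2+3bx+4b^2)\bigr)\\
&=&xv^{L-4}\bigl((\alpha-b^2)x^2+3\alpha bx+4\alpha b^2+b^4\bigr)
\end{eqnarray*}
of $v^{L-4}\cU_4\subseteq\cV_L$. It equals $x^{L-1}$ at $b=0$, and $x(x+1)^{L-4}(x+3)^2$ at
$b=1$. Thus $\Phi_F$ is nonnegative on the classical counting functions, and therefore on
all of them. However, $\Phi_F(J_{L-1}(\,\cdot\,;b))=1+b-b^2<0$.

For the third part, $v^{L-5}\Delta$ is nonzero in the stated range unless $x=1$. For $x=1$
the function is $\alpha^L\rho$, by~(\ref{xone}). \qed

The bound $L\ge5$ in the first part is sharp. An element of $\cU_L$ that vanishes at $b=0$
and $b=1$ is divisible by $\Delta$, so there is no linear obstruction for $L\le4$. The
condition $g\ge1$ in the final assertion is also needed, since
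$J_s(\lambda;b)=bJ_s(\lambda;1)$ when $g=0$.

\subsection{Invariants of real curves}

One might instead keep the classical space $\cM^s_g(D_1)$ and ask that $b$ mark an
integer-valued invariant of curves, vanishing on the complex ones. We end by showing that
this fails in infinitely many genera. In particular, the averaged weights of~\cite{CGGO}
cannot be replaced by single powers of $b$ that equal $1$ on the orientable cells.

\begin{proposition}
Let $p=g+2$ be an odd prime. There is no partition of $\cM^1_g(D_1)$ into sets
$X_0,X_1,\ldots,X_m$, each a finite union of orbifold cells, such that $X_0$ contains the
complex curves and $\xi^1_g(\gamma)=\sum_ib^i\chi_c(X_i)$ identically in $b$.
\end{proposition}
\proof By~(\ref{xi}), the coefficient of $b^{g+1}$ in $\xi^1_g$ is $B_{p-1}/((p-1)(p-2))$. Its
denominator is divisible by $p$, by the von Staudt--Clausen theorem. Some point of $X_{g+1}$
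would therefore be a closed nonorientable surface, of Euler characteristic $3-p$, with an
automorphism of order $p$ having $f\ge1$ fixed points. The quotient is closed and
nonorientable, so its Euler characteristic $\chi'$ is at most $1$. The Riemann--Hurwitz
formula gives $3-p=p\chi'-(p-1)f$, whose integer solutions are $\chi'=2+(p-1)i$ and
$f=3+pi$. Now $f\ge1$ forces $i\ge0$, and so $\chi'\ge2$, a contradiction. \qed

\appendix
\section{Tables}

\begin{table}[h]
$$
\begin{array}{clcc|r|rrrrrr}
g & \mbox{surface $S$} & k & n & \chi_c(\cK^1(S)) & C_1 & D_1 & C_2 & C_3 & C_4 & D_2\\ \hline
1 & \mbox{orientable}    & 2 & 0 & -1/12 & 1 & 1 & 4   & 9   & 16  & 4\\
  &                      & 0 & 2 & 1/2   & 0 & 0 & 1/2 & 5/3 & 7/2 & 1/2\\
  & \mbox{nonorientable} & 2 & 0 & 0     & 0 & 1 & 0   & 0   & 0   & 4\\
  &                      & 1 & 1 & 1/2   & 0 & 0 & 0   & 0   & 0   & 1\\ \hline
\multicolumn{5}{r|}{\chi_c(\cM^1_1(A))} & -1/12 & -1/12 & -1/12 & 1/12 & 5/12 & 5/12\\ \hline
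2 & \mbox{orientable}    & 2 & 1 & -1/12 & 0 & 0 & 2   & 9 & 24 & 2\\
  &                      & 0 & 3 & 1/6   & 0 & 0 & 1/2 & 3 & 9  & 1/2\\
  & \mbox{nonorientable} & 3 & 0 & -1/12 & 0 & 1 & 0   & 0 & 0  & 8\\
  &                      & 2 & 1 & 0     & 0 & 0 & 0   & 0 & 0  & 2\\
  &                      & 1 & 2 & 1/4   & 0 & 0 & 0   & 0 & 0  & 1\\ \hline
\multicolumn{5}{r|}{\chi_c(\cM^1_2(A))} & 0 & -1/12 & -1/12 & -1/4 & -1/2 & -1/2
\end{array}
$$
\caption{The degrees $d_A(S)$ for $|A|\le4$ and $g=1,2$. The totals are
$(\alpha^2-3\alpha+1)/12$ and $(\alpha-\alpha^2)/24$, where $\alpha=|A|$.}
\end{table}

\end{document}
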